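# Splitting and structural stability beyond the attractor for non densely defined parabolic problems

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider semilinear non autonomous Cauchy problems with a compact injective semiflow, whose linear part need not be densely defined or Hille–Yosida. We assume Perron's condition on an attractor: along each of its orbits, the linearized equation has a bounded solution for every bounded forcing. If the attractor is a neighborhood retract, we prove that the semiflow is topologically conjugate, on a compact absorbing set, to the product of the flow on the attractor with one universal linear contraction. This covers all Morse–Smale equations without periodic orbits, hence generic dissipative reaction–diffusion equations in any space dimension. For these equations the flow on the attractor is a complete invariant of conjugacy on absorbing sets. We also prove structural stability on absorbing sets. For periodic and almost periodic equations this needs no topological assumption on the attractor. No spectral gap condition is used.

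**AMS Subject Classification:** 37L05, 37C15, 37C20, 35B41, 47D62, 34D09

## 1 Introduction

This article is concerned with the semilinear problem

$$\frac{du(t)}{dt}=Au(t)+F(\omega\cdot t,u(t)),\quad t\ge0,\qquad u(0)=x\in X_0:=\overline{D(A)},\tag{1.1}$$

where $A$ is a linear operator on a real Banach space $X$, and $(\omega,t)\mapsto\omega\cdot t$ is a continuous flow on a compact metric space $\Omega$. The equation is autonomous when $\Omega$ is a point. Periodic and almost periodic equations correspond to isometric flows on $\Omega$. Let $A_0$ be the part of $A$ in $X_0$.

**Assumption 1.1.**

i) There are $\omega_A\in\mathbb R$ and $M_A\ge1$ such that $(\omega_A,\infty)\subset\rho(A)$ and $\|(\lambda I-A)^{-k}\|_{\mathcal L(X_0)}\le M_A(\lambda-\omega_A)^{-k}$ for $\lambda>\omega_A$ and $k\ge1$. Moreover $(\lambda I-A)^{-1}x\to0$ as $\lambda\to\infty$, for each $x\in X$.

ii) For each $f\in C([0,\infty),X)$, the problem $u'=Au+f$, $u(0)=0$, has an integrated solution $S_A\diamond f$, and $\|(S_A\diamond f)(t)\|\le\delta_A(t)\sup_{[0,t]}\|f\|$. Here $\delta_A$ is non decreasing and $\delta_A(0^+)=0$.

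iii) $X_0$ is infinite dimensional, and the semigroup $T_{A_0}(t)$ is compact for $t>0$.

Conditions i) and ii) are those of Magal and Seydi [12]. They allow nonlinear boundary conditions to be included in $F$. Put $M:=\Omega\times X_0$.

**Assumption 1.2.** The map $F:M\to X$ is continuous, and $D_xF:M\to\mathcal L(X_0,X)$ exists and is continuous and bounded. The semiflow $\pi_t(\omega,x):=(\omega\cdot t,u(t))$ has backward uniqueness, that is, each $\pi_t$ is injective.

**Definition 1.3.** An *attractor* is a nonempty compact set $\mathcal A$ which satisfies $\pi_t\mathcal A=\mathcal A$ and uniformly attracts one of its neighborhoods. An *absorbing set* for $\mathcal A$ is a compact positively invariant set which is attracted by $\mathcal A$ and contains $\pi_T\mathcal V$, for some $T\geq 0$ and some neighborhood $\mathcal V$ of $\mathcal A$. Two semiflows $\pi,\tilde\pi$ with given attractors are *conjugate on absorbing sets* if there is a homeomorphism $H$ from an absorbing set of $\pi$ onto an absorbing set of $\tilde\pi$ such that $H\pi_t=\tilde\pi_tH$ for $t\ge0$.

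When $\mathcal A$ is the global attractor, each bounded set enters an absorbing set in finite time. Such a conjugacy therefore matches all solutions of the two equations.

The restriction of $\pi$ to $\mathcal A$ is a flow. For $p\in\mathcal A$ and $t\in\mathbb R$ set $B_p(t):=D_xF(\pi_tp)$.

**Definition 1.4.** The attractor satisfies *Perron's condition* if, for each $p\in\mathcal A$ and each $f\in BC(\mathbb R,X)$, the equation

$$\frac{dv(t)}{dt}=(A+B_p(t))v(t)+f(t)\tag{1.2}$$

has at least one integrated solution $v\in BC(\mathbb R,X_0)$.

If uniqueness is also required, this is equivalent to exponential dichotomy [12, Theorem 1.10]. Dropping uniqueness allows for connecting orbits.

A map is *fiber preserving* if it leaves the $\Omega$-component unchanged. We call $\mathcal A$ a *neighborhood retract* if some neighborhood of $\mathcal A$ has a continuous fiber preserving retraction onto $\mathcal A$. Our first main result compares $\pi$ with the semiflow

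$$\sigma_t(a,z):=\big(\pi_ta,\ (e^{-nt}z_n)_{n\ge1}\big),\qquad (a,z)\in\mathcal A\times\ell^2,\tag{1.3}$$

whose attractor is $\mathcal A\times\{0\}$.

**Theorem 1.5 (Splitting).** *Let Assumptions 1.1 and 1.2 hold, and let $\mathcal A$ be an attractor satisfying Perron's condition. The following are equivalent.*

*i) $\mathcal A$ is a neighborhood retract.*

*ii) $\pi$ and $\sigma$ are conjugate on absorbing sets, by a fiber preserving map $H$ with $H(a)=(a,0)$ on $\mathcal A$.*

In the autonomous case we call $\mathcal A$ *Morse–Smale* if it consists of finitely many hyperbolic equilibria and orbits connecting them, and unstable manifolds meet local stable manifolds transversally.

**Theorem 1.6 (Classification).** *Let (1.1) be autonomous and satisfy Assumptions 1.1 and 1.2. A Morse–Smale attractor satisfies Perron's condition and is a neighborhood retract, so the splitting holds. Two such equations, possibly with different operators and phase spaces, are conjugate on absorbing sets if and only if the flows on their attractors are topologically conjugate.*

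The next result is a nonlinear counterpart of the persistence of exponential dichotomy [12, Theorem 5.14].

**Theorem 1.7 (Structural stability).** *Let Assumptions 1.1 and 1.2 hold, and let $\mathcal A$ be an attractor satisfying Perron's condition. Assume that the flow on $\Omega$ is isometric, or that $\mathcal A$ is a neighborhood retract. For each neighborhood $\mathcal V$ of $\mathcal A$ there is $\varepsilon>0$ with the following property. If $\tilde F$ satisfies Assumption 1.2 and*

$$\|\tilde F-F\|+\|D_x\tilde F-D_xF\|\le\varepsilon\quad\text{on }\mathcal V,$$

*then its semiflow $\tilde\pi$ has an attractor $\tilde{\mathcal A}\subset\mathcal V$ satisfying Perron's condition, and $\pi,\tilde\pi$ are conjugate on absorbing sets by a fiber preserving map.*

For diffeomorphisms of compact manifolds, conditions of Perron type characterize Axiom A with strong transversality (Mañé [13]), and structural stability is the theorem of Robbin [16] and Robinson [17]. Parabolic semiflows are not invertible, and their stability theory has mostly been confined to the attractor; see Oliva [15] and Hale, Magalhães and Oliva [7]. Shadowing for Morse–Smale semigroups is studied in [1]. The exception known to us is the work of Lu [10], who treats a neighborhood of the attractor for scalar equations on an interval. Near a single equilibrium, conjugacies were constructed by Lu [9] and Bates and Lu [3] using growing spectral gaps. More recently, Liu, Lu and Shi treated planar domains and tori; see [8] and the work discussed there. The theorems above concern the whole attractor together with the orbits approaching it, in any Banach space and with no condition on the distribution of the spectrum.

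Theorem 1.5 is a dynamical analogue of Toruńczyk's theorem that absolute retracts are factors of linear spaces [19]. The idea of matching orbits alternately comes from Sakai's treatment of direct limits of Hilbert cubes [18]. The main new step, Proposition 4.1, does this equivariantly, with a bounded time lag and with continuity at the attractor.

**Remark 1.8.** Absorbing sets are compact, and we do not obtain conjugacies of open neighborhoods as in [3, 8, 9]. A nonconstant periodic orbit of an autonomous equation violates Perron's condition, so that case is not covered.

Transversality cannot be omitted from Theorem 1.6. Take a planar flow whose attractor is a tree containing a connection between two hyperbolic saddles, and multiply it by a linear contraction. All points of $\mathcal A$ near a point $a$ of this connection converge to the second saddle. A splitting would force all points of the phase space near $a$ to do so, which is false.

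Section 2 collects basic properties of the semiflow. Section 3 derives shadowing and general position results from Perron's condition. In Section 4 we extend conjugacies from attractors to absorbing sets. The three theorems are proved in Section 5, and Section 6 contains examples.

## 2 Preliminaries

We give $M$ the sum metric. For $p=(\omega,x)$, $q=(\omega,y)$ and $v\in X_0$ we write $p-q:=x-y$ and $p+v:=(\omega,x+v)$. Throughout, $Y$ denotes a compact metric space and $Y_0$ a closed, possibly empty, subset. Maps defined on these spaces are continuous.

We use Dugundji's theorem [6]: a continuous map from a closed subset of a metric space into a convex subset of a locally convex space has a continuous extension with values in that convex set.

Let $U_p(t,s)$ be the evolution family of the equation linearized along the orbit of $p$, and put $L(p):=U_p(1,0)$.

**Lemma 2.1.** *The semiflow $\pi$ is continuous and has the following properties.*

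*(S1) For $t>0$, $\pi_t$ is injective and maps bounded sets to relatively compact sets.*

*(S2) Uniformly for $t\in[0,1]$, $\pi_t$ is Lipschitz on fibers, and its fiber derivative $U_p(t,0)$ is norm continuous in $p$.*

*In particular each $L(p)$ is compact.*

**Proof.** Solutions are the fixed points of

$$u\mapsto T_{A_0}(\cdot)x+S_A\diamond \big(s\mapsto F(\omega\cdot s,u(s))\big);$$

see [11]. If $\delta_A(\tau)\sup\|D_xF\|\le1/2$, this map is a uniform contraction of $C([0,\tau],X_0)$. It is $C^1$ in $(x,u)$, and it depends continuously on $\omega$ together with its derivative. This gives continuity and (S2). For bounded initial data we have $u(t)=T_{A_0}(\tau)u(t-\tau)+O(\delta_A(\tau))$ for all small $\tau$, which gives compactness. The derivative of a compact map is compact. ∎

**Lemma 2.2.** *For large $\mu$ and $f\in BC(\mathbb R,X)$, the equation $v'=(A-\mu I)v+f$ has a unique bounded integrated solution $\mathcal Kf$, and*

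$$\|\mathcal Kf(t)\|\le\kappa_\mu\sup_{s\le t}e^{s-t}\|f(s)\|,\qquad\lim_{\mu\to\infty}\kappa_\mu=0 .$$

**Proof.** The solution vanishing at $t_0$ is $v(t_0+s)=e^{-\mu s}(S_A\diamond e^{\mu\cdot}f(t_0+\cdot))(s)$. For $s\le\tau$ its norm is at most $\delta_A(\tau)\sup_{[t_0,t_0+s]}\|f\|$. Summing the contributions of successive past intervals of length $\tau$ gives a bounded solution, with

$$\kappa_\mu\le M_A\delta_A(\tau)e^\tau\sum_{n\ge0}e^{(\omega_A+1-\mu)n\tau}.$$

Let $\mu\to\infty$ and then $\tau\to0$. Uniqueness follows from the decay of $e^{-\mu t}T_{A_0}(t)$. ∎

**Lemma 2.3.** *Suppose that a compact invariant set $\mathcal A$ of a continuous semiflow on a metric space uniformly attracts an open neighborhood. On this neighborhood there is a continuous function $V$ with values in $[0,1]$, vanishing exactly on $\mathcal A$, such that $V(\pi_tp)\le e^{-t}V(p)$. Its small sublevel sets form a basis of positively invariant neighborhoods of $\mathcal A$.*

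**Proof.** Take $V(p)=\sum_{j\ge1}c_j\sup_{t\ge0}e^t\big(\min\{1,\operatorname{dist}(\pi_tp,\mathcal A)\}-1/j\big)^+$. Each supremum involves only a bounded time interval, so it is continuous and bounded. Choose the $c_j>0$ small enough. ∎

## 3 Green's function, shadowing and general position

**Lemma 3.1.** *The following are equivalent.*

*i) $\mathcal A$ satisfies Perron's condition.*

*ii) For no $p\in\mathcal A$ is there a nonzero bounded sequence $(\psi_k)_{k\in\mathbb Z}\subset X_0^*$ with $\psi_k=L(\pi_kp)^*\psi_{k+1}$.*

*iii) There are $C,\alpha>0$ and continuous maps $\Gamma_j:\mathcal A\to\mathcal L(X_0)$, $j\in\mathbb Z$, such that*

$$\Gamma_j(p)-L(\pi_{j-1}p)\Gamma_{j-1}(p)=\delta_{j0}I,\qquad\|\Gamma_j(p)\|\le Ce^{-\alpha|j|}.\tag{3.1}$$

**Proof.** Put $(\mathcal L_pv)_k:=v_k-L(\pi_{k-1}p)v_{k-1}$.

*i) ⇒ ii).* Given a bounded sequence $(f_k)\subset X_0$, solve (1.2) with $f(t)=\chi(t-k)U_p(t,k)f_k$ on $[k,k+1]$. Here $\chi$ is continuous, has integral one and vanishes at $0$ and $1$. By the variation of constants formula [12, Corollary 3.1], the bounded sequence $v_k:=v(k)+f_k$ solves $\mathcal L_pv=(f_k)$. Hence, for $\psi$ as in ii),

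$$\sum_{k=-n+1}^n\langle\psi_k,f_k\rangle=\langle\psi_n,v_n\rangle-\langle\psi_{-n},v_{-n}\rangle .$$

Choose $\|f_k\|\le1$ with $\langle\psi_k,f_k\rangle\ge\|\psi_k\|/2$. Then $\sum\|\psi_k\|<\infty$. So the right side tends to zero, and $\psi=0$.

*ii) ⇒ iii).* We first show that $\mathcal L_p$ maps $\ell^1(\mathbb Z,X_0)$ onto itself. Otherwise its adjoint is not bounded below. After shifting indices we obtain $p_n\to q\in\mathcal A$ and $\psi^n$ with $\|\psi^n\|_\infty=1$, $\|\psi^n_0\|\ge1/2$ and $\mathcal L_{p_n}^*\psi^n\to0$. Thus $\psi^n_k=L(\pi_kq)^*\psi^n_{k+1}+o(1)$ for each $k$. These operators are compact, so a subsequence converges in norm for each $k$. Its limit contradicts ii).

Let $\mathcal S$ and $\mathcal U$ be the Banach spaces of summable solutions of the homogeneous recursion on $k\ge0$ and on $k\le0$, respectively. By surjectivity, $(s,u)\mapsto s_0-u_0$ maps $\mathcal S\times\mathcal U$ onto $X_0$. The map $u\mapsto u_0=L(\pi_{-1}p)u_{-1}$ is compact. Therefore the injective map $s\mapsto s_0$ has closed range of finite codimension, and $(s,u)\mapsto s_0-u_0$ has a bounded linear right inverse. This yields a solution $v\in\ell^1$ of $\mathcal L_pv=(\delta_{k0}f)_k$ depending linearly and boundedly on $f\in X_0$.

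Multiply $v_k$ by $(1-|k|/l)^+$. For large $l$, the resulting $\ell^1$ error in the equation is at most $\|f\|/4$. It remains at most $\|f\|/2$ when $p$ is replaced by a nearby point. A finite partition of unity now gives continuous maps $\Gamma^0_j:\mathcal A\to\mathcal L(X_0)$, vanishing for $|j|$ larger than some fixed $l$, such that

$$(\mathcal P_pf)_k:=\sum_j\Gamma^0_{k-j}(\pi_jp)f_j\quad\text{satisfies}\quad\|I-\mathcal L_p\mathcal P_p\|_{\mathcal L(\ell^1)}\le1/2 .$$

Let $(\Gamma_j(p))_j$ be the column of index zero of $\sum_{n\ge0}\mathcal P_p(I-\mathcal L_p\mathcal P_p)^n$. Its $n$-th term is continuous in $p$, has norm $O(2^{-n})$ and vanishes for $|j|>(n+1)(l+1)$. This proves (3.1).

*iii) ⇒ i).* Put $\Gamma(t,p):=U_p(t,j)\Gamma_j(p)$, where $j=\lfloor t\rfloor$. For $w\in BC(\mathbb R,X_0)$, the function $v(t)=\int_{\mathbb R}\Gamma(t-s,\pi_sp)w(s)\,ds$ satisfies

$$v(t)=U_p(t,t_0)v(t_0)+\int_{t_0}^tU_p(t,s)w(s)\,ds,\qquad t\ge t_0 .$$

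So it solves (1.2) with forcing $w$, that is, $(I-\mathcal K(\mu+B_p))v=\mathcal Kw$. Consequently

$$\big(I-\mathcal K(\mu+B_p)\big)(w+\mu v)=w-\mathcal KB_pw.\tag{3.2}$$

For large $\mu$ we have $\|\mathcal KB_p\|<1$, so $I-\mathcal K(\mu+B_p)$ is onto. Any preimage of $\mathcal Kf$ solves (1.2). ∎

From here to the end of Section 4 we use only (S1), (S2), (3.1) and the infinite dimension of the fiber. The results therefore also apply to $\sigma$, viewed as a skew product with base $\mathcal A$ and fiber $\ell^2$.

A *pseudo-orbit* is a sequence $y_k=(\omega\cdot k,x_k)$ indexed by $J=\mathbb N$ or $J=\mathbb Z$. Its *defect* is the sequence $\operatorname{def}(y)_k:=y_k-\pi_1y_{k-1}$, defined when $k-1\in J$. Put $\|v\|_*:=\sup_ke^{\beta\max(k,0)}\|v_k\|$.

**Lemma 3.2.** *There are $\beta_0,\delta_0,C_0>0$ such that the following holds for $0<\beta\le\beta_0$. To each pseudo-orbit with $\sup_k\operatorname{dist}(y_k,\mathcal A)\le\delta_0$ and $\|\operatorname{def}(y)\|_*\le\delta_0$ one can assign an orbit $y'$ of $\pi_1$, in the same fibers, with*

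$$\|y'-y\|_*\le C_0\|\operatorname{def}(y)\|_* .$$

*The assignment is continuous for the product topologies. If $J=\mathbb Z$, then $y'$ lies in $\mathcal A$.*

**Proof.** Extend the $\Gamma_j$ continuously to $M$. Set

$$(\mathcal Pg)_k:=\sum_{|k-j|\le l}\Gamma_{k-j}(y_j)g_j,\qquad(\mathcal Lv)_k:=v_k-L(y_{k-1})v_{k-1}.$$

If $y$ is an orbit in $\mathcal A$, then by (3.1) each row of $\mathcal L\mathcal P-I$ has at most two nonzero entries, of size $O(e^{-\alpha l})$. Fix $l$ so that the row sums of the norms are at most $1/16$.

For small $\delta_0$, each segment of length $2l+3$ of an admissible pseudo-orbit is close to an orbit segment in $\mathcal A$. The row sums are then at most $1/8$. If $e^{\beta_0(l+1)}\le2$, we obtain $\|\mathcal L\mathcal P-I\|_*\le1/4$.

After decreasing $\delta_0$, continuity of $L$ shows that $g\mapsto g-\operatorname{def}(y+\mathcal Pg)$ is a $\frac12$-contraction of the ball $\|g\|_*\le2\|\operatorname{def}(y)\|_*$. Its fixed point gives $y'=y+\mathcal Pg$. Each coordinate of each Picard iterate depends continuously on finitely many $y_k$, and the iterates converge uniformly. This proves continuity. Finally, a complete orbit contained in an attracted neighborhood of $\mathcal A$ lies in $\mathcal A$. ∎

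Fix $0<\beta\le\min(1,\beta_0)$ and define

$$D(p,q):=\sup_{t\ge0}e^{\beta t}\|\pi_tp-\pi_tq\|,$$

with $D=\infty$ for points in different fibers. This extended distance is lower semicontinuous, and $D(\pi_tp,\pi_tq)\le e^{-\beta t}D(p,q)$. By (S2) it is equivalent to $\|\operatorname{orb}p-\operatorname{orb}q\|_*$, where $\operatorname{orb}p:=(\pi_kp)_{k\in\mathbb N}$.

**Lemma 3.3.** *There is $C>0$ such that the following holds for small $\delta$. Let $y(w)$, $w\in Y$, be a coordinatewise continuous family of pseudo-orbits on $\mathbb N$. Suppose that each $y(w)$ is within $\delta$, for $\|\cdot\|_*$, of some orbit in $\mathcal A$. Then every map $p:Y_0\to M$ with $\|\operatorname{orb}p-y\|_*\le\delta$ extends to $Y$ with $\|\operatorname{orb}p-y\|_*\le C\delta$.*

**Proof.** By Dugundji's theorem in $X_0^{\mathbb N}$, the map $\operatorname{orb}p-y$ extends to a map $v$ on $Y$ with $\|v\|_*\le\delta$. The defect of $y+v$ is $O(\delta)$ and vanishes on $Y_0$. Apply Lemma 3.2. ∎

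**Lemma 3.4.** *i) If $\mathcal A$ is a neighborhood retract, the retraction $r$ can be chosen so that $D(p,r(p))\to0$ as $\operatorname{dist}(p,\mathcal A)\to0$.*

*ii) Suppose that the base flow is isometric. For each $\varepsilon>0$ there is $\delta>0$ such that each point within $\delta$ of $\mathcal A$ has a neighborhood carrying a continuous map $r$ into $\mathcal A$ with $D(p,r(p))\le\varepsilon$.*

**Proof.** We take $r(p):=y'_0$ for a pseudo-orbit on $\mathbb Z$ with $y_k=\pi_kp$ for $k\ge0$. In case i), let $y_k=\pi_kr_0(p)$ for $k<0$, where $r_0$ is the given retraction. The only defect is $p-r_0(p)$.

In case ii), fix $a\in\mathcal A$ within $\delta$ of the given point. For $p=(\omega,x)$ within $2\delta$ of $a$ and $k<0$, let $y_k$ have base point $\omega\cdot k$ and the same $X_0$-component as $\pi_ka$. By isometry, $y_k$ is within $2\delta$ of $\pi_ka$ for all $k\le0$. So the defect tends to zero uniformly as $\delta\to0$. ∎

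By Lemma 2.3, fix a bounded, open, positively invariant neighborhood $\mathcal O=\{V<v_0\}$ lying within $\delta_0/2$ of $\mathcal A$, with closure in the domain of $V$. Two points of $\mathcal O$ are *on the same orbit* if one is a forward image of the other. By injectivity this is an equivalence relation.

A *root* is a point of $\mathcal O$ outside the $\sigma$-compact set $\bigcup_{j\ge1}\overline{\pi_{1/j}\mathcal O}$. The orbit of a root consists of its forward images. In particular, distinct roots lie on distinct orbits, and these orbits miss $\mathcal A$.

**Lemma 3.5 (General position).** *Let $p:Y\to\mathcal O$ and $\eta:Y\to[0,\infty)$ be continuous, and let $R\subset M$ be compact. There is a map $q:Y\to\mathcal O$ with $D(q,p)\le\eta$ such that, on $\{\eta>0\}$, $q$ is injective and its values are roots outside $R$.*

**Proof.** We may assume $\eta<\operatorname{dist}(p(Y),M\setminus\mathcal O)$. Let $\mathfrak X_0$ consist of the maps $q$ with $D(q,p)\le c\eta$ for some constant $c<1$. Its closure $\mathfrak X$ in $C(Y,M)$ is complete, and all its elements satisfy $D(q,p)\le\eta$.

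Let $Y_1\subset\{\eta>0\}$ and $Y_2\subset Y$ be disjoint compact sets, and let $R'\subset M$ be compact. The condition

$$q(Y_1)\cap\big(R'\cup q(Y_2)\big)=\varnothing\tag{3.3}$$

is open. Countably many such conditions imply the conclusion. By Baire's theorem it suffices to prove that (3.3) is dense.

Let $q\in\mathfrak X_0$ and $\kappa>0$. The operators $L(q(w))$ form a compact set of compact operators. Their adjoints map the unit ball into a common compact set. The common kernel of a finite $\kappa$-net of this set is a subspace $X_1\subset X_0$ of finite codimension on which all $L(q(w))$ have norm at most $\kappa$. For small $s>0$ we therefore have

$$\|\pi_1(q(w)+v)-\pi_1q(w)\|\le2\kappa\|v\|\qquad\text{for }v\in X_1,\ \|v\|\le s .$$

Let $\Delta$ be the compact set of differences $x'-x$, where $x'$ is the $X_0$-component of a point of $R'\cup q(Y_2)$ and $x$ is that of a point of $q(Y_1)$. By Riesz's lemma there is a unit vector $e\in X_1$ with $\operatorname{dist}(se,\Delta)\ge s/3$.

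Take $\chi:Y\to[0,1]$ equal to one on $Y_1$, with compact support in $\{\eta>0\}\setminus Y_2$. Apply Lemma 3.2 to $y_0=q+s\chi e$ and $y_k=\pi_kq$, $k\ge1$. If $2e^\beta C_0\kappa\le1/10$, the map $q':=y_0'$ satisfies

$$\|q'-(q+s\chi e)\|\le s\chi/10,\qquad D(q',q)\le Cs\chi .$$

Thus $q'$ satisfies (3.3). For small $s$ it belongs to $\mathfrak X_0$ and is arbitrarily close to $q$. ∎

## 4 An extension theorem for conjugacies

Let $\pi$ and $\tilde\pi$ be two skew product semiflows to which Section 3 applies, with a common $\beta$. Their bases and fibers may differ. Objects attached to $\tilde\pi$ carry a tilde. Let $h:\mathcal A\to\tilde{\mathcal A}$ be a conjugacy, and put

$$\mathcal R(\delta):=\{(p,\tilde p):\ D(p,a)\le\delta\text{ and }\tilde D(\tilde p,h(a))\le\delta\text{ for some }a\in\mathcal A\}.$$

We consider the following property.

**(Ext)** For each $\varepsilon>0$ there is $\delta>0$ such that the following holds. If $p:Y\to M$ stays within $\delta$ of $\mathcal A$, and $\tilde p:Y_0\to\tilde M$ satisfies $(p,\tilde p)\in\mathcal R(\delta)$, then $\tilde p$ extends to $Y$ with $(p,\tilde p)\in\mathcal R(\varepsilon)$. The same holds with the two semiflows interchanged.

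**Proposition 4.1.** *If (Ext) holds, then $h$ extends to a conjugacy of absorbing sets whose graph lies in $\mathcal R(\delta)$ for some $\delta$.*

We will pair the orbits of the two semiflows alternately. Each new orbit receives a partner starting at a root, which ensures that the partner has not been used before. The difficulty is to bound the lag between the times at which partners enter two fixed compact sets.

We write $\pi_t$ also for $\tilde\pi_t$ and for the semiflow on pairs. The sets $\mathcal R(\delta)$ are closed, and $\pi_t\mathcal R(\delta)\subset\mathcal R(e^{-\beta t}\delta)$. Fix $\varepsilon$ with $\mathcal R(2\varepsilon)\subset\mathcal O\times\tilde{\mathcal O}$, and let $\delta\le\varepsilon$ be given by (Ext). Choose $T\ge1$ so that $2\varepsilon e^{-\beta T}\le\delta$ and the compact positively invariant sets

$$K:=\overline{\pi_T\mathcal O}\subset\mathcal O,\qquad\tilde K:=\overline{\pi_T\tilde{\mathcal O}}\subset\tilde{\mathcal O}$$

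lie within $\delta$ of the attractors. In the rest of this section we take $T$ as the unit of time. Then

$$\pi_1\mathcal R(2\varepsilon)\subset\mathcal R:=\mathcal R(\delta)\cap(K\times\tilde K).\tag{4.1}$$

The disjoint union $\mathcal C:=K\sqcup\tilde K\sqcup\mathcal R$ is compact. It is attracted by $\mathcal C_\infty:=\mathcal A\sqcup\tilde{\mathcal A}\sqcup\operatorname{graph}h$. Interiors below are taken in $\mathcal C$.

**Lemma 4.2.** *There are compact positively invariant sets $W_n\subset\mathcal C$, $n\in\mathbb Z$, equal to $\mathcal C$ for $n\le0$, with the following properties.*

*i) $\pi_1W_n\subset\operatorname{int}W_{n+1}$, $W_{n+1}\subset\operatorname{int}W_n$ and $\bigcap W_n=\mathcal C_\infty$.*

*ii) Both components of a pair in $W_n$ belong to $W_n$.*

*iii) Let $p:Y\to W_n\cap K$, and let $\tilde p:Y_0\to\tilde K$ satisfy $(p,\tilde p)\in W_n$. Then $\pi_2\tilde p$ extends to a map $\tilde q$ on $Y$ with $(\pi_2p,\tilde q)\in W_n$. The same holds with the semiflows interchanged.*

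**Proof.** Let $\mathcal Z$ be the mapping cylinder obtained from $(\mathcal R\times[0,1])\sqcup K$ by identifying $(p,\tilde p,1)$ with $p$. It is compact and metrizable, and $\pi_1$ acts injectively on it.

Together with $W_n$, $n\ge0$, we construct a map $H_n:\mathcal Z\to\mathcal R(\varepsilon)$ whose first component is the projection $\mathcal Z\to K$. It will satisfy $H_n(c,0)=c$ for $c\in\mathcal R$, and

$$\pi_1H_n\in\operatorname{int}W_{n-1}\quad\text{on }\big((W_n\cap\mathcal R)\times[0,1]\big)\cup(W_n\cap K).\tag{4.2}$$

Simultaneously we construct the analogous map with the semiflows interchanged. We also require $V_{\mathcal C}\le2^{-n}$ on $W_n$, where $V_{\mathcal C}$ is given by Lemma 2.3 on $\mathcal C$.

Property (Ext) provides $H_0$. Given $H_n$ and $W_n$, prescribe $H_{n+1}:=\pi_1H_n\pi_1^{-1}$ on $\pi_1\mathcal Z$, and $H_{n+1}(c,0):=c$ on $\mathcal R\times\{0\}$. These prescriptions agree on the overlap and take values in $\mathcal R$, by (4.1). Extend them to $\mathcal Z$ by (Ext).

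Since $\pi_1W_{n-1}\subset\operatorname{int}W_n$, the open condition $\pi_1H_{n+1}\in\operatorname{int}W_n$ holds over $\pi_1W_n$. Choose a closed neighborhood $W'\subset\operatorname{int}W_n$ of $\pi_1W_n$ over which this condition and its analogue hold, and on which $V_{\mathcal C}\le2^{-n-1}$. The points whose forward orbits stay in $W'$ form a compact positively invariant set $W''$. It is a neighborhood of $\pi_1W_n$, because $\pi_1W_n$ is positively invariant and contains the attracting set $\mathcal C_\infty$. Obtain $W_{n+1}$ from $W''$ by deleting the pairs with a component outside $W''$. By ii) for $W_n$, this is still a neighborhood of $\pi_1W_n$. This proves i), ii) and (4.2).

For iii) we use Borsuk's homotopy extension argument, and we may assume $n\ge0$. Put $\Phi(w,\lambda):=\pi_1H_n(p(w),\tilde p(w),\lambda)$ on $Y_0\times[0,1]$, and $\Phi(w,1):=\pi_1H_n(p(w))$ for $w\in Y$. These values lie in $W_{n-1}\cap\mathcal R$. By (Ext), $\Phi$ extends to a map $Y\times[0,1]\to\mathcal R(\varepsilon)$ with first component $\pi_1p$.

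The map $\pi_1\Phi$ takes values in $\mathcal R$. Its values lie in $\operatorname{int}W_n$ on $Y\times\{1\}$, and on $Y'\times[0,1]$ for some open set $Y'\supset Y_0$. Choose $\lambda:Y\to[0,1]$ equal to $0$ on $Y_0$ and to $1$ off $Y'$. Then $\pi_1\Phi(w,\lambda(w))$ is the required pair. ∎

For a compact set $N\subset K\setminus\mathcal A$, let $\operatorname{Av}(N)$ be the set of points of $\mathcal O$ whose forward orbits miss $N$. It is open, because $\mathcal A$ attracts $\mathcal O$ uniformly. Put $E_n:=K\setminus\operatorname{int}W_n$.

There is a continuous function $\eta:K\to[0,\varepsilon]$, vanishing exactly on $\mathcal A$, such that $D(q,p)\le\eta(p)$ implies, for every $n$,

$$\begin{aligned}&q\in\operatorname{Av}(E_n)&&\text{if }p\in W_{n+1},\\ &\pi_1(q,\tilde p)\in\operatorname{int}W_{n+1}&&\text{if }(p,\tilde p)\in W_n.\end{aligned}\tag{4.3}$$

Indeed, by compactness and (4.1), for each $n$ both implications hold when $D(q,p)\le d_n$, for some $d_n\in(0,\varepsilon]$. We may use $d_0$ for all $n\le0$ and assume $d_n\downarrow0$. Take $\eta(p):=\inf_{n\ge0}\big(d_n+\operatorname{dist}(p,W_n\cap K)\big)$. Define $\tilde\eta$ in the same way.

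A *clock* is given by a number $\ell$ and a compact subset of $K\setminus\mathcal A$ meeting each orbit at most once. The orbits it meets are called *clocked*. On them we define the *level* $\theta$ by setting $\theta=\ell$ on this set and $\theta(\pi_tp)=\theta(p)+t$. Let $P$ be the set of points of $K$ on clocked orbits.

The function $V$ is bounded above on $\mathcal O$ and bounded away from zero on the defining set. Hence $\theta$ is bounded below. Points whose levels tend to infinity tend to $\mathcal A$. Taking convergent subsequences, we see that $P\cup\mathcal A$ and the sets $\{p\in P:\theta\le b\}$ are compact, and that $\theta$ is continuous on $P$.

**Definition 4.3.** A *state of type $(n,m)$* consists of a clock, a compact set $R\subset\mathcal O$ and a continuous map $\rho:K\to\mathcal O$. With

$$N:=\{p\in P:\theta\le n\},\qquad G:=K\setminus\{p\in P:\theta<n\},$$

we require the following.

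(C1) $G$ is closed and $G\subset\operatorname{int}W_m$.

(C2) Each clocked orbit meets $N$ or contains a root belonging to $R$.

(C3) $D(\rho(p),p)\le c\,\eta(p)$ for some constant $c<1/2$. Moreover $\rho$ is the identity on $\pi_3G$, and $\rho(W_{m+1}\cap K)\subset\operatorname{Av}(N)$.

The set $G$ is positively invariant and contains $\mathcal A$. It follows from (C2) that

$$\text{a root in }\operatorname{Av}(N)\setminus R\text{ lies on an orbit which is not clocked.}\tag{4.4}$$

**Lemma 4.4.** *Consider a state of type $(n,m)$. Suppose that $m'=m$, or that $m\le m'\le m+2$ and every clocked orbit meets $N$. Then its clock can be enlarged to the clock of a state of type $(n+2,m')$. Each newly clocked orbit contains a point of $K$ of level $n+2$, and all its points in $K$ have level at least $n$.*

**Proof.** Apply Lemma 3.5 to $\rho$ with the function $\kappa\min\{\eta,\operatorname{dist}(\cdot,\pi_3G)\}$, which is positive exactly off $\pi_3G$. For small $\kappa$, the resulting map $\rho'$ still satisfies (C3). Off $\pi_3G$ its values are roots outside $R$.

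Let $\mathcal T$ be the set of points of $K$ on forward orbits starting in $\rho'(W_{m'+1}\cap K)$. It contains $\mathcal A$ and is compact and positively invariant. By (4.3) it misses $E_{m'}$. By (4.4) its clocked points are forward images of points of $\pi_3G$, so they have level at least $n+3$.

Choose $v>0$ such that $V>v$ on $E_{m'}$ and on $\{p\in P:\theta\le\max(\ell,n+3)\}$. Put $K_v:=K\cap\{V\ge v\}$ and $\Sigma:=K\cap\{V=v\}$. Each $p\in K_v$ reaches $\Sigma$ at a unique time $\tau(p)\ge0$, which is continuous in $p$.

We seek a continuous function $\phi$ on $\Sigma$ and a number $s\in(0,1)$ such that $\theta'(p):=\phi(\pi_{\tau(p)}p)-\tau(p)$ satisfies, within $K_v$,

$$\begin{aligned}&\theta'=\theta\ \text{ on }P,&&\theta'\ge n\ \text{ on }G,\\ &\theta'\ge n+2+s\ \text{ on }\mathcal T\cup\Sigma,\qquad&&\theta'\le n+2-s\ \text{ on }E_{m'}.\end{aligned}\tag{4.5}$$

For small $s$ these requirements are compatible on each orbit, for the following reasons.

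- On a clocked orbit, $\theta$ itself satisfies both lower bounds.
- If $p\in G$ and $\pi_tp\in E_{m'}$, then $t<2$, since $\pi_tG\subset\operatorname{int}W_{m+2}$ for $t\ge2$. By compactness $t\le2-s$.
- Along an orbit, the points of $E_{m'}$ strictly precede those of $\mathcal T\cup\Sigma$. By compactness the time gap is at least $2s$.
- A clocked point of $E_{m'}$ has level at most $n+2-s$. If $m'=m$, it lies outside $G$ and has level less than $n$. Otherwise its orbit has a point of level $n$ in $G$, and the second item applies.

All sets in (4.5) have compact intersection with $K_v$. So the largest lower bound imposed on $\phi$ is upper semicontinuous on $\Sigma$, the smallest upper bound is lower semicontinuous, and the first does not exceed the second. Hahn's insertion theorem gives a continuous $\phi$ between them.

Add to the clock the orbits meeting the compact set $\{\theta'=n+2\}$, with the levels given by $\theta'$. This is again a clock, as one sees by flowing both defining sets to a common level.

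The clocked points of $K$ of level less than $n+2$ now form the set $\{p\in K_v:\theta'<n+2\}$. This set misses $\Sigma$, so it is open in $K$, and it contains $E_{m'}$. This gives (C1), and (C2) is clear. The new $G$ is contained in the old one and the new $N$ misses $\mathcal T$, so $\rho'$ satisfies (C3). Finally, the newly clocked points of $K$ belonged to the old $G$, so their levels are at least $n$. ∎

**Proof of Proposition 4.1.** We construct compact sets $\Lambda_j\subset W_j\cap\mathcal R$, $j\ge0$, with $\pi_6\Lambda_j\subset\Lambda_{j+1}$. The components of their pairs lie off the attractors. Distinct pairs have their first components on distinct orbits, and likewise their second components. Thus $\Lambda_j$ matches certain orbits bijectively. Giving it the level $6j$ defines a clock on each side.

The two sides are alternately called *active* and *passive*. At the start of step $j$, the active clock will belong to a state of type $(6j-10,j-2)$, and the passive clock to a state of type $(6j-4,j-1)$. For $j=0$ take $\Lambda_0=\varnothing$, and on both sides $R=\varnothing$ and $\rho=\mathrm{id}$.

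*Step $j$.* By symmetry we may suppose that the side without tilde is active. Apply Lemma 4.4 five times with $m'=m$, reaching the type $(6j,j-2)$. Now every clocked orbit meets $N$. One more application gives the type $(6j+2,j)$.

The compact set $Y:=\{p\in P:\theta=6j+2\}$ lies in $G\subset W_j$ and meets each clocked orbit exactly once. The set $\pi_2\Lambda_j$ is the graph of a map $\tilde p$ on a closed subset $Y_0\subset Y$. Lemma 4.2 iii) extends $\pi_2\tilde p$ to a map $\tilde q$ on $Y$ with $(\pi_2p,\tilde q(p))\in W_j$.

By Lemma 4.2 ii) and (C3), the map $\tilde\rho\tilde q$ takes values in $\operatorname{Av}(\tilde N)$. The second components of $\Lambda_j$ lie in $\tilde G$. Hence $\tilde q(Y_0)\subset\pi_3\tilde G$, and $\tilde\rho\tilde q=\tilde q$ on $Y_0$. By (4.3),

$$\pi_1\big(\pi_2p,\tilde\rho\tilde q(p)\big)\in\operatorname{int}W_{j+1}\qquad\text{for }p\in Y.\tag{4.6}$$

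Apply Lemma 3.5 to $\tilde\rho\tilde q$, with a small function vanishing exactly on $Y_0$. The resulting map $\tilde q'$ still takes values in $\operatorname{Av}(\tilde N)$. The pairs $(\pi_2p,\tilde q'(p))$ lie in $\mathcal R(2\varepsilon)$, so by (4.1) the map $\tilde q'$ still satisfies (4.6). On $Y\setminus Y_0$ its values are distinct roots outside $\tilde R$. By (4.4) they lie on distinct orbits, none of which is clocked. We may therefore put

$$\Lambda_{j+1}:=\pi_2\{(\pi_2p,\tilde q'(p)):p\in Y\}\subset W_{j+1}.$$

Add $\tilde q'(Y)$ to $\tilde R$. The new passive orbits begin at level $6j+4$, so $\tilde N$ and $\tilde G$ are unchanged and the passive state keeps its type. After the roles are exchanged, the two types are those required for step $j+1$.

*Conclusion.* By (C1) and Lemma 4.2 i), every orbit meeting $K\setminus\mathcal A$ or $\tilde K\setminus\tilde{\mathcal A}$ is matched at some step. Suppose that two orbits are first matched at step $i$. Then all their points in $K$ and $\tilde K$ have level at least $6i-10$. From level $6i+6$ on, they lie in $K$ and $\tilde K$ respectively.

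Let $\mathcal G$ consist of $\operatorname{graph}h$ and of all pairs in $K\times\tilde K$ which lie on matched orbits at equal levels. This set is positively invariant, and both its projections are injective. By the preceding paragraph their images contain $\pi_{16}K$ and $\pi_{16}\tilde K$.

We claim that $\mathcal G$ is closed. If $c\in\mathcal G$ has level $t$, choose $j$ with $16\le6j-t<22$. Its orbits were matched before step $j$, so

$$\pi_{6j-t}\,c\in\Lambda_j\subset W_j.\tag{4.7}$$

Let a sequence of such pairs converge to $c_*$. Along a subsequence, $6j-t$ converges to some $s$, and $j$ is constant or tends to infinity. In the first case $\pi_sc_*\in\Lambda_j$, so $c_*\in\mathcal G$. In the second case $\pi_sc_*\in\operatorname{graph}h$, and injectivity gives $c_*\in\operatorname{graph}h$. This proves the claim.

Hence $\mathcal G$ is compact and its projections are homeomorphisms onto their images. The set $\pi_{22}\mathcal G$ is therefore the graph of a conjugacy of absorbing sets extending $h$. By (4.7) it lies in $\mathcal R$. ∎

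## 5 Splitting and structural stability

When checking (Ext), we write $o(1)$ for a bound which depends only on $\delta$ and tends to zero with it.

**Proof of Theorem 1.5.** *ii) ⇒ i).* Let $\operatorname{pr}$ be the projection of $\mathcal A\times\ell^2$ onto $\mathcal A$. For large $T$, the map $\pi_{-T}\circ\operatorname{pr}\circ H\circ\pi_T$ is a fiber preserving retraction of a neighborhood of $\mathcal A$.

*i) ⇒ ii).* Take $\tilde\pi=\sigma$ and $h(a)=(a,0)$. Since $\beta\le1$,

$$\mathcal R(\delta)=\{(p,(a,z)):D(p,a)\le\delta,\ \|z\|\le\delta\}.$$

If $(a,z)$ is given on $Y$ and $p$ on $Y_0$, then Lemma 3.3 with $y=\operatorname{orb}a$ extends $p$ as required.

Suppose instead that $p$ is given on $Y$ and $(a,z)$ on $Y_0$. Dugundji's theorem extends $z$. Let $r$ be the retraction of Lemma 3.4 i). Then $D(p,rp)=o(1)$ on $Y$, and $D(a,rp)=o(1)$ on $Y_0$. Lemma 3.3 with $y=\operatorname{orb}rp$ extends $a$ to a map $q:Y\to M$ with $D(q,rp)=o(1)$. The map $rq$ extends $a$, takes values in $\mathcal A$, and satisfies $D(p,rq)=o(1)$.

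Thus (Ext) holds and Proposition 4.1 applies. The conjugacy is fiber preserving because its graph lies in $\mathcal R(\delta)$. ∎

The last inclusion also shows that $\operatorname{pr}\circ H$ is a continuous equivariant asymptotic phase with exponential rate $\beta$.

**Proof of Theorem 1.6.** *Perron's condition.* Let $(\psi_k)$ be a bounded solution of the adjoint recursion along the orbit of $a\in\mathcal A$. Its pairing with any solution of the linearized recursion is constant in $k$. So it annihilates every solution tending to zero in forward or in backward time. By hyperbolicity and transversality, the values of these solutions span $X_0$ for all large $k$. Hence $\psi_k=0$ for large $k$, and then for all $k$. Apply Lemma 3.1.

*The retract property.* A compact invariant set of a $C^1$ map with compact derivatives is finite dimensional [14]. A finite dimensional, locally contractible compact metric space is an absolute neighborhood retract [4]. It therefore suffices to prove local contractibility.

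Let $a\in\mathcal A$ and let $\varepsilon>0$ be small. There are an equilibrium $e$ and an integer $T>0$ such that $\|\pi_ta-e\|<\varepsilon$ for $t\le-T$. Let $\mathcal N$ be the neighborhood of $a$ formed by the $b\in\mathcal A$ with $\|\pi_tb-\pi_ta\|<\varepsilon$ on $[-T-1,0]$. For $b\in\mathcal N$ and $s\in[0,\infty]$, insert a waiting time $s$ near $e$:

$$y_k(b,s):=\pi_kb\quad(k\ge-T),\qquad y_k(b,s):=\pi_{\min(k+s,-T)}b\quad(k<-T).$$

A defect occurs only between consecutive points which are both within $2\varepsilon$ of $e$. So the defects are $O(\varepsilon)$.

Next deform $y_k(b,\infty)$ linearly into $y_k(a,\infty)$ for $k\le0$, and continue by the true forward orbit for $k>0$. The defects remain $O(\varepsilon)$, and all points stay near $\mathcal A$. Both families are continuous in the product topology. The points $y_0'$ given by Lemma 3.2 define a homotopy in $\mathcal A$ from the inclusion of $\mathcal N$ to a constant map. It stays within $O(\varepsilon)$ of $a$, which proves local contractibility.

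*Classification.* If $h$ conjugates the attractors, then $h\times\mathrm{id}$ conjugates the two models (1.3). Conjugacies of absorbing sets can be composed after restriction, because each absorbing set contains a forward image of any other. Conversely, a conjugacy $K\to\tilde K$ of absorbing sets maps $\bigcap_t\pi_tK=\mathcal A$ onto $\tilde{\mathcal A}$. ∎

For Theorem 1.7 we need a conjugacy of the attractors which respects exponential closeness. We construct it by the method of Robbin [16] and Robinson [17], keeping track of weighted norms.

**Lemma 5.1.** *In the setting of Theorem 1.7, for small $\varepsilon$ there are an attractor $\tilde{\mathcal A}\subset\mathcal V$ satisfying Perron's condition and a fiber preserving conjugacy $h:\mathcal A\to\tilde{\mathcal A}$. For all small $\gamma>0$, both $h$ and $h^{-1}$ are uniformly Lipschitz on fibers for the extended distances $\sup_{t\in\mathbb R}e^{\gamma t}\|\pi_ta-\pi_tb\|$ of the two flows.*

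**Proof.** Take $\mathcal O$ at positive distance from $M\setminus\mathcal V$. As $\varepsilon\to0$, $\tilde\pi_t\to\pi_t$ uniformly on $\mathcal O$ and on bounded time intervals. For large $T$ and small $\varepsilon$, the set $\tilde\pi_t\mathcal O$ therefore lies in a small neighborhood of $\mathcal A$ for $t\in[T,2T]$, and by iteration for all $t\ge T$. The omega limit set $\tilde{\mathcal A}$ of $\mathcal O$ is then an attractor containing every complete orbit of $\tilde\pi$ in $\mathcal O$. It lies arbitrarily close to $\mathcal A$ when $\varepsilon$ is small.

*An approximate right inverse.* Fix $\mu$ with $\kappa_\mu\sup\|D_xF\|\le1/32$. For $\omega\in\Omega$ and $u\in BC(\mathbb R,X_0)$ put $\hat u(t):=(\omega\cdot t,u(t))$ and

$$\mathcal F(u):=u-\mathcal K\big(\mu u+F(\hat u)\big),\qquad\mathcal F'(u)v:=v-\mathcal K\big(\mu v+D_xF(\hat u)v\big).$$

Define $\tilde{\mathcal F}$ likewise. The zeros of these maps are the bounded complete solutions over $\omega$.

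Choose finitely many Lipschitz functions $\chi_i:M\to[0,1]$, with sum one on $\mathcal A$ and with small supports around points $p_i\in\mathcal A$. Set

$$(\mathcal P_uw)(t):=w(t)+\mu\sum_i\int_{\mathbb R}\chi_i(\hat u(s))\,\Gamma(t-s,p_i)\,w(s)\,ds .$$

If the supports are small enough, (3.2) gives $\|\mathcal F'(u)\mathcal P_u-I\|\le1/16$ for every solution $u$ in $\mathcal A$.

By Lemma 2.2 and (3.1), the operators $Q=\mathcal F'(u)$ and $Q=\mathcal P_u$ satisfy

$$\|(Qw)(t)\|\le C\sup_se^{-\alpha'|t-s|}\|w(s)\|,\tag{5.1}$$

with constants $C,\alpha'>0$ independent of $(\omega,u)$. Thus, up to an arbitrarily small multiple of $\|w\|_\infty$, the value $(\mathcal F'(u)\mathcal P_uw)(t)$ depends only on a time window of fixed length around $t$. On such windows, orbits in $\tilde{\mathcal A}$ are close to orbits in $\mathcal A$. So for small $\varepsilon$ the same estimate holds for solutions in $\tilde{\mathcal A}$, with $1/8$ in place of $1/16$.

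Put $\|w\|_\gamma:=\sup_te^{\gamma t}\|w(t)\|$. Split $w$ into a part supported in a long window around $t$ and a remainder, and apply (5.1) to the remainder. This gives $\gamma_0>0$ such that

$$\|(\mathcal F'(u)\mathcal P_u-I)w\|_\gamma\le\tfrac14\|w\|_\gamma,\qquad0\le\gamma\le\gamma_0,\tag{5.2}$$

for all solutions $u$ in $\mathcal A$ or $\tilde{\mathcal A}$. Moreover, for arbitrary $u,u'$ over the same $\omega$,

$$\|(\mathcal P_u-\mathcal P_{u'})w\|_\gamma\le C\min\big\{\|u-u'\|_\gamma\|w\|_0,\ \|u-u'\|_0\|w\|_\gamma\big\}.\tag{5.3}$$

By (5.2), $\tilde{\mathcal F}'(\tilde u)\mathcal P_{\tilde u}$ is invertible for $\tilde u$ in $\tilde{\mathcal A}$ and small $\varepsilon$. So $\tilde{\mathcal F}'(\tilde u)$ is onto, and $\tilde{\mathcal A}$ satisfies Perron's condition.

*The conjugacy.* Fix a small $r_0>0$, and then take $\varepsilon$ small compared with $r_0$. We claim that the relation

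$$\tilde u=u+\mathcal P_uw\quad\text{for some }w\text{ with }\|w\|_0\le r_0\tag{5.4}$$

is a bijection between the solutions $u$ in $\mathcal A$ and the solutions $\tilde u$ in $\tilde{\mathcal A}$ over each $\omega$.

Let $u$ be given. By (5.2) and the continuity of $D_xF$, the map $w\mapsto w-\tilde{\mathcal F}(u+\mathcal P_uw)$ is $\frac12$-Lipschitz on the ball $\|w\|_0\le r_0$, for each norm $\|\cdot\|_\gamma$. Its value at $0$ has supremum norm $O(\varepsilon)$. So it has a unique fixed point in this ball. The corresponding solution $\tilde u$ stays in $\mathcal O$, hence lies in $\tilde{\mathcal A}$.

Conversely, let $\tilde u$ be given. By (5.3), the equation $u=\tilde u-\mathcal P_uw$ has a unique solution $u(w)$ for each $w$ in the ball, and

$$\|u(w)-u(w')+\mathcal P_{\tilde u}(w-w')\|_\gamma\le Cr_0\|w-w'\|_\gamma .$$

By (5.2) at $\tilde u$, the map $w\mapsto w+\mathcal F(u(w))$ is again $\frac12$-Lipschitz, with value $O(\varepsilon)$ at $0$. Its fixed point gives the unique solution in $\mathcal A$ related to $\tilde u$. This proves the claim.

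The relation (5.4) is invariant under time translation. So $h(\omega,u(0)):=(\omega,\tilde u(0))$ is an equivariant bijection. By the exponential decay of the kernels, each Picard iterate, evaluated at a given time, is a continuous function on $\mathcal A$. The iterates converge uniformly, so $h$ is continuous, and hence a homeomorphism.

Finally, by (5.3), each of the contractions above depends on its datum $u$ or $\tilde u$ in a Lipschitz way for $\|\cdot\|_\gamma$. The same is true, uniformly, of the Picard iterates and therefore of the fixed points. ∎

**Proof of Theorem 1.7.** Take $h$ from Lemma 5.1, and choose $\beta\le\gamma_0$ admissible for both semiflows. The backward flow on an attractor is uniformly continuous on bounded time intervals. So the distance in Lemma 5.1, with $\gamma=\beta$, tends to zero if and only if $D(a,b)$ does. Therefore, uniformly for $a,b\in\mathcal A$,

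$$D(a,b)\to0\iff\tilde D(h(a),h(b))\to0.\tag{5.5}$$

If $\mathcal A$ is a neighborhood retract, with retraction $r$, then so is $\tilde{\mathcal A}$. Indeed, extend $h^{-1}$ to a fiber preserving map $g$ by Dugundji's theorem, and take $h\circ r\circ g$. Thus Lemma 3.4 applies to both semiflows under either hypothesis.

We check (Ext). Let $p:Y\to M$ stay within $\delta$ of $\mathcal A$. By Lemma 3.4, $Y$ has a finite open cover whose members carry continuous maps $a_i$ into $\mathcal A$ with $D(p,a_i)=o(1)$. With a subordinate partition of unity $(\phi_i)$, form the fiberwise convex combination

$$y_k(w):=\sum_i\phi_i(w)\,\tilde\pi_kh(a_i(w)).$$

By (5.5), $\|y(w)-\operatorname{orb}h(a)\|_*=o(1)$ for every $a\in\mathcal A$ with $D(p(w),a)=o(1)$. In particular, if $(p,\tilde p)\in\mathcal R(\delta)$ on $Y_0$, then $\|\operatorname{orb}\tilde p-y\|_*=o(1)$ there. Lemma 3.3 extends $\tilde p$ to $Y$, with $\tilde D(\tilde p,h(a_i))=o(1)$ wherever $\phi_i>0$. Hence $(p,\tilde p)\in\mathcal R(o(1))$.

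The other half of (Ext) is symmetric, and Proposition 4.1 completes the proof. ∎

## 6 Examples

**Reaction–diffusion equations.** Let $Q\subset\mathbb R^d$ be a smooth bounded domain, with $d$ arbitrary. Consider

$$u_t=\Delta u+f(x,u)\ \text{ in }Q,\qquad u=0\ \text{ on }\partial Q,\tag{6.1}$$

where $f$ is smooth and $uf(x,u)<0$ for large $|u|$. Take $X=C(\overline Q)$ and let $A$ be the Dirichlet Laplacian. Then $A$ is a Hille–Yosida operator, $X_0=C_0(Q)$, and Assumption 1.1 holds.

We may make $f_u$ bounded by changing $f$ for large $|u|$. This does not affect the semiflow near the global attractor. The difference of two solutions solves a heat equation with bounded potential, so backward uniqueness holds [2]. Equation (6.1) is a gradient system. Brunovský and Poláčik [5] proved that, for generic $f$, all its equilibria are hyperbolic and their stable and unstable manifolds are transversal. Theorems 1.6 and 1.7 therefore give the following result.

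**Corollary 6.1.** *For generic $f$ as above, equation (6.1) is conjugate on absorbing sets to the product of the flow on its global attractor with the system $z_n'=-nz_n$ in $\ell^2$. It is also conjugate on absorbing sets to every sufficiently $C^1$-small perturbation of the form (6.1). For small perturbations $g(\omega\cdot t,x,u)$ over any compact base flow, with $g$ and $g_u$ continuous, the same holds with a conjugacy depending continuously on $\omega$.*

**Nonlocal boundary conditions.** A nonlinear version of the example in [12] is

$$\begin{cases}u_t=u_{xx}-u+g(\omega\cdot t,x),\qquad x\in(0,1),\\ -u_x(t,0)=b_0(\omega\cdot t,u(t,\cdot)),\qquad u_x(t,1)=b_1(\omega\cdot t,u(t,\cdot)).\end{cases}\tag{6.2}$$

Here $g\in C(\Omega,L^2)$, and the functionals $b_i:\Omega\times L^2\to\mathbb R$ are continuous, with bounded continuous derivatives in $u$. On $X=\mathbb R^2\times L^2(0,1)$ this problem has the form (1.1). Its operator satisfies Assumption 1.1 and is not Hille–Yosida [12, Section 6].

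To check backward uniqueness, let $\Lambda$ be the Neumann realization of $1-\partial_x^2$ in $\mathcal H:=H^1(0,1)^*$. The difference $w$ of two solutions satisfies

$$\|w'+\Lambda w\|_{\mathcal H}\le C\|w\|_{L^2}=C\|\Lambda^{1/2}w\|_{\mathcal H}.$$

As in [2], the quotient $q=\|\Lambda^{1/2}w\|_{\mathcal H}^2/\|w\|_{\mathcal H}^2$ then satisfies $q'\le C^2q$ as long as $w\ne0$. Hence $\log\|w\|_{\mathcal H}$ is bounded below on bounded intervals. Thus Assumption 1.2 holds, and Theorems 1.5–1.7 apply to (6.2).

For instance, take $g=0$ and $b_0=b_1=\tanh\int_0^1u\,dx$. The mean $m$ of $u$ solves $m'=2\tanh m-m$, and $u-m$ solves a stable linear equation driven by $m$. The global attractor is an arc with two hyperbolic sinks at its ends and one equilibrium of index one between them, so it is Morse–Smale. The same description holds for (6.1) with $f=\lambda u-u^3$ and $\lambda$ slightly above the first Dirichlet eigenvalue. Any two such flows on an arc are conjugate. By Theorem 1.6, this boundary value problem on an interval is conjugate on absorbing sets to that Chafee–Infante equation, on any smooth bounded domain in any dimension.
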